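# A one-page proof of the Badea–Grivaux criterion for Kazhdan sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Grivaux proved that if almost invariance under a subset $Q$ of a topological group forces a finite-dimensional subrepresentation, then $Q$ becomes a Kazhdan set after a small enlargement. We prove this with one explicit product of scalar functions, using only the Schur product theorem and the GNS construction. The argument has no case distinctions. It covers both versions of their theorem at once and extends the locally compact version to all Baire groups.

## 1. Introduction

Representations are unitary and strongly continuous, on complex Hilbert spaces. Subrepresentations are non-zero. Let $G$ be a topological group and $Q\subseteq G$. A vector $\xi$ is *$(Q,\varepsilon)$-invariant* for a representation $\pi$ if
$$\sup_{g\in Q}\|\pi(g)\xi-\xi\|<\varepsilon\|\xi\|.$$
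The set $Q$ is a *Kazhdan set*, with *Kazhdan constant* $\varepsilon>0$, if every representation with a $(Q,\varepsilon)$-invariant vector has a non-zero invariant vector. Consider the following weaker condition on $Q$.

> $(*)$ There is $\varepsilon>0$ such that every representation of $G$ with a $(Q,\varepsilon)$-invariant vector has a finite-dimensional subrepresentation.

**Theorem 1.** *Let $G$ be a topological group, and let $W_1\subseteq W_2\subseteq\cdots$ be subsets with union $G$. Suppose that the closure of some $W_m$ has non-empty interior. If $Q\subseteq G$ satisfies $(*)$, then $W_n\cup Q$ is a Kazhdan set for some $n$.*

The main theorem of Badea and Grivaux [2, Theorem 2.3] has the same conclusion under either of two assumptions:

1. $W_1$ is a neighbourhood of the identity $e$;
2. $G$ is locally compact.

Theorem 1 contains both cases. For the first, take $m=1$. For the second, apply Baire's theorem to $G=\bigcup_n\overline{W_n}$. For the same reason, the interior hypothesis is automatic whenever $G$ is a Baire space, for example a Polish group.

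### Previous proofs

The proof in [2, Sections 3–4 and Appendix A] is the only proof of the general theorem that I know of in the literature. It uses:

- the invariant mean on weakly almost periodic functions;
- the splitting of a representation into compact and weakly mixing parts;
- an abstract Wiener theorem;
- a reduction to finite-dimensional representations, followed by three cases according to their isotypic components;
- infinite tensor products of representations and, for locally compact groups, the automatic continuity of measurable representations.

Badea and Grivaux later published a harmonic-analytic proof for $G=\mathbb Z$ [3]. It follows the same plan, with a dichotomy between Jamison and non-Jamison sets.

An earlier special case is the Bekka–Valette characterization of Property (T) for $\sigma$-compact locally compact groups [5], [4, Theorem 2.12.9]. Its classical proof takes an unbounded conditionally negative definite function $\psi$, obtained as a weighted sum of squared displacements (Guichardet; Akemann–Walter [1]; see [4, Chapter 2]). It then applies Schoenberg's theorem to $e^{-t\psi}$ and lets $t\to0$.

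### What is new

The contribution is the proof in Section 2, together with the weaker topological hypothesis it permits. The proof rests on a normalization. Suppose $d(g)=\|\pi(g)\xi-\xi\|$, where $\xi$ is a unit vector and $\pi$ has no non-zero invariant vector. Then
$$1-\Big(\frac{d}{\sup d}\Big)^2$$
is positive definite, takes values in $[0,1]$, and has infimum $0$. A product of such functions is bounded above by each factor, and this is what rules out finite-dimensional subrepresentations.

None of the five ingredients listed above is needed. The proof also avoids the extra steps of an adaptation of the classical Property (T) argument: it uses no weights, no conditionally negative definite functions or cocycles, and no Schoenberg theorem.

Three ideas are borrowed. The plan of multiplying a sequence of counterexamples is that of [2]. The bound $\sup d\ge\sqrt2$ is classical [4, Proposition 1.1.5], and we reprove it. The use of a sequence $\pi(g_n)$ tending weakly to $0$ comes from the Property (T) argument; see Jolissaint [7, Lemma 2.1] and Cornulier [6, Section 2.2].

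## 2. Proof of Theorem 1

A function $\varphi$ on $G$ is *positive definite* if all the finite matrices $(\varphi(g_j^{-1}g_i))_{i,j}$ are positive semidefinite. We use two textbook facts, valid for every topological group [4, Appendix C].

**(P)** The constant $1$ and the functions $g\mapsto\operatorname{Re}\langle\pi(g)\xi,\xi\rangle$ are positive definite. Positive definiteness is preserved by convex combinations, by finite products (Schur's theorem), and by pointwise limits.

**(GNS)** If $\varphi$ is continuous and positive definite and $\varphi(e)=1$, then $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ for some representation $\pi$ and some unit vector $\xi$ whose orbit spans a dense subspace [4, Theorem C.4.10].

*Proof of Theorem 1.* Suppose that no $W_n\cup Q$ is a Kazhdan set, and let $\varepsilon>0$. We construct a representation with a $(Q,\varepsilon)$-invariant vector and no finite-dimensional subrepresentation. As $\varepsilon$ is arbitrary, this contradicts $(*)$.

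For each $n\ge1$ there are a representation $\pi_n$ without non-zero invariant vectors and a unit vector $\xi_n$ such that
$$d_n(g):=\|\pi_n(g)\xi_n-\xi_n\|\le 2^{-n}\varepsilon\qquad(g\in W_n\cup Q).\tag{1}$$
In particular, $d_n(g)\to0$ for every $g\in G$. Since $d_n(a^{-1}gb)=\|\pi_n(gb)\xi_n-\pi_n(a)\xi_n\|$, the triangle inequality gives
$$|d_n(a^{-1}gb)-d_n(g)|\le d_n(a)+d_n(b)\qquad(a,b,g\in G).\tag{2}$$

**The factors.** Let $D_n=\sup_G d_n\le 2$. We claim that $D_n\ge\sqrt2$. Otherwise $\operatorname{Re}\langle v,\xi_n\rangle\ge1-D_n^2/2>0$ for all $v$ in the orbit of $\xi_n$, hence for all $v$ in its closed convex hull. The unique vector of least norm in this hull would then be non-zero and invariant.

It follows from the claim and (P) that the continuous function
$$\varphi_n(g):=1-\frac{d_n(g)^2}{D_n^2}
=\Big(1-\frac2{D_n^2}\Big)+\frac2{D_n^2}\operatorname{Re}\langle\pi_n(g)\xi_n,\xi_n\rangle$$
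is positive definite. It satisfies $0\le\varphi_n\le1$ and $1-\varphi_n\le d_n^2/2$.

**The product.** Put
$$\boxed{\ \varphi(g)=\prod_{n\ge1}\Big(1-\frac{d_n(g)^2}{D_n^2}\Big).\ }$$
The partial products decrease to $\varphi$, so $\varphi$ is positive definite by (P). Also $\varphi(e)=1$. The inequality $1-\prod t_n\le\sum(1-t_n)$ for $t_n\in[0,1]$ gives
$$0\le\prod_{n\le N}\varphi_n-\varphi\le\frac12\sum_{n>N}d_n^2\qquad(N\ge0).\tag{3}$$

Let $U\subseteq\overline{W_m}$ be open and non-empty, and let $a\in G$. By continuity, (1) holds on $U$ for $n\ge m$. By (2), we have $d_n\le2^{1-n}\varepsilon$ on $a^{-1}U$ for all large $n$. So by (3) the product converges uniformly on $a^{-1}U$. These open sets cover $G$, hence $\varphi$ is continuous.

Write $\varphi(g)=\langle\pi(g)\xi,\xi\rangle$ as in (GNS). For $g\in Q$, (1) and the case $N=0$ of (3) give
$$\|\pi(g)\xi-\xi\|^2=2(1-\varphi(g))\le\sum_{n\ge1}d_n(g)^2\le\varepsilon^2/3.$$
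Thus $\xi$ is $(Q,\varepsilon)$-invariant.

**No finite-dimensional subrepresentation.** Choose $g_n\in G$ with $d_n(g_n)/D_n\to1$. For fixed $a,b\in G$, (2) shows that $d_n(a^{-1}g_nb)/D_n\to1$ as well. Therefore
$$0\le\langle\pi(g_n)\pi(b)\xi,\pi(a)\xi\rangle=\varphi(a^{-1}g_nb)\le\varphi_n(a^{-1}g_nb)\longrightarrow0.$$
The orbit of $\xi$ spans a dense subspace, so the unitaries $\pi(g_n)$ tend weakly to $0$. On a finite-dimensional invariant subspace, weak convergence is norm convergence. Every vector $\eta$ in such a subspace therefore satisfies $\|\eta\|=\|\pi(g_n)\eta\|\to0$, so $\eta=0$. $\qquad\blacksquare$

**Remark.** The interior hypothesis cannot be omitted. Let $G$ be the group of roots of unity, with the topology induced by the circle. Take $Q=\{1\}$ and $W_n=\{z:z^{n!}=1\}$. Orbit maps are uniformly continuous, so every representation of $G$ extends to the circle and is a direct sum of characters. Hence $(*)$ holds. But $z\mapsto z^{n!}$ is a non-trivial character that is trivial on $W_n\cup Q$, so no $W_n\cup Q$ is a Kazhdan set.

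## 3. Generating sets and equidistribution

For completeness we deduce the remaining results stated in [2, Section 2]. These deductions essentially follow [2, Section 5] and are not claimed as new.

**Corollary 2** (cf. [2, Corollary 2.4]). *Let $S$ generate $G$. Suppose that $S$ has non-empty interior or that $G$ is a Baire space. If $Q$ satisfies $(*)$, then $S\cup Q$ is a Kazhdan set.*

*Proof.* Apply Theorem 1 to $W_n=(S\cup S^{-1}\cup\{e\})^n$. Some $W_n\cup Q$ has a Kazhdan constant $\kappa$. By the triangle inequality, every $(S\cup Q,\kappa/n)$-invariant vector is $(W_n\cup Q,\kappa)$-invariant. $\blacksquare$

**Corollary 3** (cf. [2, Theorem 2.5]). *Let $Q$ generate $G$. Suppose that $Q$ has non-empty interior or that $G$ is a Baire space. The following are equivalent.*

(a) *$Q$ is a Kazhdan set.*

(b) *For some $\delta\in(0,1)$, every representation $\pi$ with a unit vector $\xi$ satisfying $\inf_{g\in Q}|\langle\pi(g)\xi,\xi\rangle|>\delta$ has a finite-dimensional subrepresentation.*

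(c) *$Q$ satisfies $(*)$.*

*Proof.* Corollary 2 with $S=Q$ gives (c)⇒(a). Taking $\varepsilon=1-\delta$ gives (b)⇒(c).

For (a)⇒(b), take a Kazhdan constant $\kappa<\sqrt2$ and put $\delta=(1-\kappa^2/2)^{1/2}$. Given $\pi$ and $\xi$ as in (b), let $P$ be the projection onto $\mathbb C\xi$. Then
$$\|\pi(g)P\pi(g)^*-P\|_{\mathrm{HS}}^2=2-2|\langle\pi(g)\xi,\xi\rangle|^2.$$
So $P$ is $(Q,\kappa)$-invariant for the conjugation representation on Hilbert–Schmidt operators. Hence some non-zero Hilbert–Schmidt operator $T$ commutes with $\pi$. An eigenspace of $T^*T$ for a non-zero eigenvalue is finite-dimensional and invariant. $\blacksquare$

A locally compact group is a *Moore group* if all its irreducible representations are finite-dimensional. For $G=\mathbb Z$, the next statement is Badea and Grivaux's answer to a question of Shalom [4, Section 7.12].

**Corollary 4** ([2, Theorems 2.1 and 2.2]). *Let $G$ be a locally compact abelian group or a second countable Moore group. Let $Q=\{x_k:k\ge1\}\subseteq G$. Suppose that*
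$$\frac1N\sum_{k=1}^N\sigma(x_k)\longrightarrow0$$
*for all irreducible representations $\sigma$ outside countably many exceptional equivalence classes. Then, for every increasing sequence $(W_n)$ of sets with union $G$, some $W_n\cup Q$ is a Kazhdan set. If $Q$ generates $G$, then $Q$ is a Kazhdan set.*

*Proof.* By Theorem 1 and Corollary 2, it suffices to verify $(*)$ with $\varepsilon=1$. Let $\pi$ have no finite-dimensional subrepresentation, let $\xi$ be a unit vector, and put
$$A_N=\frac1N\sum_{k=1}^N\langle\pi(x_k)\xi,\xi\rangle .$$
If $\xi$ were $(Q,1)$-invariant, we would have $\operatorname{Re}A_N\ge1/2$ for all $N$. So it is enough to show that $A_N\to0$.

Suppose first that $G$ is abelian. The spectral theorem [4, Appendix D] gives a projection-valued measure $E$ on the dual group with $\pi(g)=\int\chi(g)\,dE(\chi)$. A non-zero vector in the range of $E(\{\chi\})$ would span an invariant line. So $E$ vanishes on the countable set of exceptional characters, and $A_N\to0$ by dominated convergence.

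Now let $G$ be a second countable Moore group. Restricting to the closed span of the orbit of $\xi$, we may assume that the Hilbert space is separable. Then $\pi$ is a direct integral $\int_Z^\oplus\pi_z\,d\mu(z)$ of irreducible representations [4, Section F.5]. Write $\xi=(\xi_z)$.

Fix an exceptional $\sigma$. Since $\sigma$ is finite-dimensional, there are $h_1,\dots,h_r\in G$ and scalar functions $c_i$ with $\sigma(g)=\sum_i c_i(g)\sigma(h_i)$ for all $g$. Let $\Gamma\subseteq G$ be countable and dense. The set
$$Z_\sigma=\Big\{z:\ \pi_z(g)\xi_z=\sum_i c_i(g)\pi_z(h_i)\xi_z\ \text{ for all }g\in\Gamma\Big\}$$
is measurable and contains every $z$ with $\pi_z\simeq\sigma$. Put $\eta=\mathbf 1_{Z_\sigma}\xi$. Then $\pi(g)\eta$ lies in the span of $\pi(h_1)\eta,\dots,\pi(h_r)\eta$ for all $g\in\Gamma$, and by continuity for all $g\in G$. The orbit of $\eta$ thus spans a finite-dimensional invariant subspace, so $\eta=0$.

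There are only countably many exceptional classes. Hence, for almost every $z$, either $\xi_z=0$ or $\pi_z$ is not exceptional. Dominated convergence, with majorant $\|\xi_z\|^2$, gives
$$A_N=\int_Z\frac1N\sum_{k=1}^N\langle\pi_z(x_k)\xi_z,\xi_z\rangle\,d\mu(z)\longrightarrow0.\qquad\blacksquare$$
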